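\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Monodromy of multiple polylogarithms]{Monodromy of multiple polylogarithms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}_\infty}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pp}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
We continue the Carlitz multiple (star) polylogarithms, in all variables at once, to a connected rigid analytic covering of the affine space, and we determine its Galois group for all indices and all $q$. The main ingredient is a linear independence theorem, with infinite sums allowed, for the Taylor coefficients of the powers of $\Omega$. As applications we obtain (1) a criterion for Furusho's monodromy module to be the actual monodromy, (2) the monodromy in the last variable alone, (3) the algebraic independence of these polylogarithms over the entire functions.
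\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The branches of the complex polylogarithm $\sum_{i\geqslant1}z^i/i^n$, and of its multiple versions, are produced by iterated integrals. Each branch therefore comes with a path which joins it to the original power series. Listing the branches and computing the monodromy are the same problem.

Over $A=\F_q[\theta]$, Anderson and Thakur \cite{AT} studied the Carlitz polylogarithm. Chang \cite{C} generalized it to the {\it Carlitz multiple polylogarithm}
\begin{equation}\label{eq:CMPL}
\Li_{n_1,\dots,n_d}(z_1,\dots,z_d)=\sum_{0\leqslant i_1<\cdots<i_d}
\frac{z_1^{q^{i_1}}\cdots z_d^{q^{i_d}}}{L_{i_1}^{n_1}\cdots L_{i_d}^{n_d}},
\qquad L_i=\prod_{k=1}^i(\theta-\theta^{q^k}).
\end{equation}
The star version $\Li^\star_{n_1,\dots,n_d}$ of Chang and Mishiba \cite{CM} has $\leqslant$ in place of $<$. These series do not converge everywhere, and Furusho \cite{F} extended them by solving Artin--Schreier equations. For fixed $z_1,\dots,z_{d-1}$ he defined a lattice $M\subset\C^d$, the {\it monodromy module}, and a map $\vec\Li:\C\to\C^d/M$. He proved that $\vec\Li$ extends the series and lifts locally to a power series in $z_d$ \cite[Theorems 1.4.4 and 1.5.4]{F}. Chen carried the method over to Drinfeld logarithms \cite{Ch1} and to Kochubei multiple polylogarithms \cite{Ch2}. In a general setting, B\"ockle and Hartl \cite{BH} showed that analytically trivial families of $\tau$-sheaves become trivial on \'etale coverings.

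Since $\C$ is totally disconnected, local analyticity does not tie a branch to the original series. The works above do not decide which branches are reached by analytic continuation. The purpose of this paper is to decide it. Write $\pp{n_1,\dots,n_d}$ for the largest power of the characteristic $p$ which divides all of $n_1,\dots,n_d$.

\begin{main}
Let $n_1,\dots,n_d\geqslant1$. The series $\Li_{n_i,\dots,n_j}(z_i,\dots,z_j)$, $1\leqslant i\leqslant j\leqslant d$, extend to analytic functions on a connected \'etale Galois covering $X$ of the rigid affine space $\A^d$. Every analytic continuation of them takes its values among the values on $X$. The Galois group of $X$ consists of all upper unitriangular matrices $(g_{ij})_{0\leqslant i,j\leqslant d}$ with
$$g_{ij}\in\F_q\bigl[t^{\pp{n_{i+1},\dots,n_j}}\bigr]\qquad(i<j).$$
The same holds for the star versions.
\end{main}

Theorem \ref{thm:main} is more general: it gives the joint monodromy of any finite collection of indices. It follows that all of Furusho's branches of $\vec\Li$ are continuations of the series if and only if $p\nmid n_d$. The obstruction comes from the identity $\Li_{pn}(z^p)=\Li_n(z)^p$, whose effect on regulators was found by Gazda and Maurischat \cite{GM}. The existence of a covering is in the spirit of \cite{BH}. The main work is to show that there is no further obstruction.

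In \S\ref{sec:ind} we prove the linear independence theorem on which this rests. In \S\ref{sec:mon} we construct $X$ and compute its group. In \S\ref{sec:app} we compare the result with the monodromy modules, also with $z_1,\dots,z_{d-1}$ fixed as in \cite{F}, and we deduce algebraic independence.

\section{Linear independence of the coefficients of $\Omega^n$}\label{sec:ind}

We state the theorem in \S\ref{ss:prep} and prove it in three steps. The Galois step (\S\ref{ss:gal}) treats periodic coefficients. The algebraic step (\S\ref{ss:alg}) shows that any relation forces certain sums to be algebraic. The arithmetic step (\S\ref{ss:ari}) shows that this forces periodicity.

\subsection{Preparation}\label{ss:prep}
We use the following notation.
\begin{itemize}
\item $\N$: the positive integers. For $n\in\N$ we write $n=\pp n\,n'$, so that $p\nmid n'$.
\item $K=\F_q(\theta)$, $x=1/\theta$, $K_\infty=\F_q((x))$, and $\C$ the completion of an algebraic closure of $K_\infty$, with $|\theta|=q$.
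\item $\TT$: the Tate algebra of the series $\sum a_kt^k$ over $\C$ with $a_k\to0$.
\item $f^{(i)}=\sum a_k^{q^i}t^k$: the $i$-th twist of $f=\sum a_kt^k$.
\item $\xi$: a fixed element with $\xi^{q-1}=-x$.
\item $F=\prod_{i\geqslant0}(1-tx^{q^i})$, $\omega=1/(\xi F)$, $\Omega=(\xi F)^{(1)}$ and $\tilde\pi=1/\Omega(\theta)$.
\end{itemize}
The series $\Omega$ is entire, $\omega$ is a unit of $\TT$, and
\begin{equation}\label{eq:omega}
\omega^{(1)}=(t-\theta)\omega .
\end{equation}

A {\it form} is an arbitrary $\F_q$-linear map $\mu:\F_q[t]\to\F_q$. We extend it continuously to $\TT$ by $\mu(\sum a_kt^k)=\sum\mu(t^k)a_k$, so that $\mu(f^{(1)})=\mu(f)^q$. We call $\mu$ {\it periodic} if it vanishes on a nonzero ideal $(a)$. It then factors through $\TT/a\TT=\C[t]/(a)$.

\begin{thm}\label{thm:ind}
Let $\lambda_1,\dots,\lambda_N$ be forms. Then $\sum_{n=1}^N\lambda_n(\Omega^n)=0$ if and only if each $\lambda_n$ vanishes on $\F_q[t^{\pp n}]$.
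\end{thm}

Define forms $\mu_n$ by $\mu_n(t^k)^{\pp n}=\lambda_n(t^{k\pp n})$. Then $\lambda_n(\Omega^n)=\mu_n(\omega^{-n'})^{q\pp n}$. So the theorem says that the relation
\begin{equation}\label{eq:rel}
\sum_{n=1}^N\mu_n(\omega^{-n'})^{\pp n}=0
\end{equation}
holds only if all $\mu_n$ are zero.

We shall use the following remark. Let $E$ be a finite separable extension of $K_\infty$ and $Q$ a power of $q$. Then $[E:E^Q]=Q$ and $\theta\notin E^p$. Hence $1,\theta,\dots,\theta^{Q-1}$ is a basis of $E$ over $E^Q$, as it is of $K$ over $K^Q$. Moreover, an element of $E$ which is algebraic over $K$ is separable over $K$, because every finite inseparable extension of $K$ contains $\theta^{1/p}$.

\subsection{Galois step}\label{ss:gal}
The first lemma is known, cf.\ \cite{AP,MP}. We include its short proof.

\begin{lem}\label{lem:gal}
Let $a\in\F_q[t]$ be nonconstant. The class of $\omega$ modulo $a$ has coefficients in $K^{\rm sep}$. For each unit $u$ of $\F_q[t]/(a)$ there is $\sigma_u\in\mathrm{Gal}(K^{\rm sep}/K)$ with $\sigma_u\omega\equiv u\omega \bmod a$.
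\end{lem}

\begin{proof}
Let $C$ be the Carlitz module, $C_t(z)=\theta z+z^q$, and let $\mu$ be a form vanishing on $(a)$. By \eqref{eq:omega} we have $\mu(h\omega)=C_h(\mu(\omega))$ for all $h\in\F_q[t]$. So $\mu(\omega)$ is an $a$-torsion point of $C$. By Carlitz's theorem \cite[Theorem 2.3]{H}, some $\sigma_u$ acts on the $a$-torsion as $C_u$. Thus $\sigma_u\mu(\omega)=\mu(u\omega)$ for all such $\mu$.
\end{proof}

\begin{prop}\label{prop:per}
If periodic forms $\mu_n$ satisfy \eqref{eq:rel}, they are all zero.
\end{prop}

\begin{proof}
Suppose not. Let all $\mu_n$ factor through $\F_q[t]/(a)$, and let $J$ be the nilradical of this ring. Take the largest $k\geqslant 0$ such that some $\mu_n$ is nonzero at some $j\in J^k$. If $k\geqslant1$, apply $\sigma_{1+j}$ to \eqref{eq:rel} and subtract \eqref{eq:rel}. As $(1+j)^{-n'}\equiv1-n'j \bmod J^{k+1}$, the forms $h\mapsto-n'\mu_n(jh)$ again satisfy \eqref{eq:rel}. They vanish on $J$ and are not all zero. So we may assume that $k=0$.

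Then $\mu_n(f)=\sum_\zeta c_{n,\zeta}f(\zeta)$, where $\zeta$ runs over the roots of $a$ and $c_{n,\zeta}\in\bar\F_q$. The relation reads
\begin{equation}\label{eq:level1}
\sum_{n,\zeta}c_{n,\zeta}^{\pp n}\,\omega(\zeta)^{-n}=0 .
\end{equation}
If $\zeta$ has degree $s$ over $\F_q$, then \eqref{eq:omega} gives
$$\omega(\zeta)^{q^s-1}=\prod_{i=0}^{s-1}(\zeta^{q^{-i}}-\theta)^{q^i}.$$
Choose $c_{n_0,\zeta_0}\neq0$ with $n_0$ maximal, and let $s$ be the degree of $\zeta_0$. Extend the order at $\theta=\zeta_0^q$ from $\bar\F_q(\theta)$ to $\bar K$. The order of $\omega(\zeta)$ is $q^i/(q^s-1)$ if $\zeta=\zeta_0^{q^{i+1}}$ with $0\leqslant i<s$, and it is $0$ for all other $\zeta$. It is largest exactly for $\zeta=\zeta_0$. So the term $(n_0,\zeta_0)$ of \eqref{eq:level1} has smaller order than every other term, a contradiction.
\end{proof}

We also need information on $F$ without the factor $\xi$. Define $f_{n,k}\in\F_q[[x]]$ by
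$$\sum_{k\geqslant0}f_{n,k}t^k=\prod_{i\geqslant0}(1-tx^{\pp nq^i})^{n'} .$$
Thus $f_{n,k}$ is the $\pp n$-th power of the coefficient of $t^k$ in $F^{n'}$. There are relations among these series, such as $f_{1,0}=f_{2,0}$, but they have bounded support.

\begin{lem}\label{lem:supp}
For each $N$ there is $k_0\geqslant1$ such that every finite $\F_q$-linear relation among the $f_{n,k}$ with $n\leqslant N$ involves only terms with $k<k_0$.
\end{lem}

\begin{proof}
Put $\mathcal U=1+t\F_q[[t]]$. For $m$ prime to $p$, the $m$-th power map is bijective on $\mathcal U$. Let $\phi_m:\F_p[\mathcal U]\to\F_q[[t]]$ be the ring homomorphism $[u]\mapsto u^m$.

We claim that $\ker\phi_l\not\subset\ker\phi_m$ if $l\ne m$ are both prime to $p$. Otherwise $u\mapsto u^{m/l}$ extends to a ring homomorphism on $\F_p+t\F_q[[t]]$. Then $g(t)=(1+t)^{m/l}-1$ satisfies $g(t^k)=g(t)^k$ for all $k$. The case $k=2$ shows that the nonzero linear coefficient of $g$ is $1$. Since $m\neq l$, we have $g=t+ct^r+\cdots$ with $c\neq0$ and $r\geqslant2$. For $k=p+1$ the coefficient of $t^{k+r-1}$ is $c$ in $g(t)^k$ and $0$ in $g(t^k)$. This proves the claim.

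Taking products, we find for each $m\leqslant N$ prime to $p$ an element $\epsilon_m\in\F_p[\mathcal U]$ with $h_m:=\phi_m(\epsilon_m)\neq0$ and $\phi_l(\epsilon_m)=0$ for all other $l\leqslant N$ prime to $p$. Put $k_0=1+\max_m\mathrm{ord}_t\,h_m$.

A finite relation can be written as $\sum_n\nu_n(F^{n'})^{\pp n}=0$, where the forms $\nu_n$ vanish on a common ideal $(t^b)$ and so extend to $\C[[t]]$. We have $F=\omega(0)/\omega$. By Lemma \ref{lem:gal}, for each $u\in\mathcal U$ some automorphism over $K$ multiplies $F$ by $u$ modulo $t^b$. So the relation persists with $uF$ in place of $F$. Combining these relations according to $\epsilon_m$, we get
$$\sum_{e\geqslant0}\kappa_e(F^m)^{p^e}=0,\qquad\text{where }\kappa_e(h)=\nu_{mp^e}(h_mh)\text{ for }mp^e\leqslant N .$$

We show that all $\kappa_e$ vanish on $(t)$, using only that this sum lies in $\F_q$. Since $\partial_xF=-tF/(1-tx)$, differentiation in $x$ gives $\kappa_0(tH)=0$, where $H=F^m/(1-tx)$. By the Galois action again, $\kappa_0(tu^mH)=0$ for all $u\in\mathcal U$. Hence $\kappa_0(t^kH)=0$ for all $k\geqslant1$. As $H$ is a unit of $\C[[t]]$, the form $\kappa_0$ vanishes on $(t)$. Therefore $\kappa_0(F^m)\in\F_q$. We remove this term, take the $p$-th root, and repeat. It follows that every $\nu_n$ vanishes on $(t^{k_0})$.
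\end{proof}

\subsection{Algebraic step}\label{ss:alg}
Let $\mu$ be a form and $m\in\N$. By \eqref{eq:omega}, the elements $y_j=\mu(t^j\omega^{-m})$ of $K_\infty(\xi)$ satisfy
\begin{equation}\label{eq:rec}
y_j=\sum_{i=0}^m\binom mi(-\theta)^i\,y_{j+m-i}^q\qquad(j\geqslant0).
\end{equation}
The next proof takes coordinates over the field of $Q$-th powers, a device familiar from Christol's theorem \cite{Chr}.

\begin{prop}\label{prop:alg}
If forms $\mu_n$ satisfy \eqref{eq:rel}, then $\mu_n(t^j\omega^{-n'})$ is algebraic over $K$ for all $n\leqslant N$ and $0\leqslant j<n'$.
\end{prop}

\begin{proof}
Put $E=K_\infty(\xi)$ and $y_{n,j}=\mu_n(t^j\omega^{-n'})^{\pp n}\in E$. Let $k_0$ be as in Lemma \ref{lem:supp}, and put
$$S=\{(n,k): 1\leqslant n\leqslant N,\ 0\leqslant k<k_0+n'\}.$$
Choose an $\F_q$-basis of the span of $(f_{n,k})_S$. Take $r>k_0$ so large that this basis stays independent modulo $x^Q$, where $Q=q^r$. It is then independent over $K_\infty^Q=\F_q((x^Q))$. Indeed, a relation could be scaled to have integral coefficients, one of them a unit, and then be reduced modulo $x^Q$. So every $K_\infty^Q$-linear relation among $(f_{n,k})_S$ is a combination of $\F_q$-linear ones, and involves only terms with $k<k_0$.

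Define polynomials $P_{n,k}$ over $\F_p$ by
$$\prod_{i=0}^{r-1}(1-tx^{\pp nq^i})^{n'}=\sum_{k=0}^{n'r}P_{n,k}(x)t^k .$$
This differs from $\sum_kf_{n,k}t^k$ by a factor in $1+tK_\infty^Q[[t]]$. Hence $P_{n,k}(x)\in f_{n,k}+\sum_{i<k}K_\infty^Qf_{n,i}$, and the relations among $(P_{n,k}(x))_S$ also involve only terms with $k<k_0$. The automorphism $x\mapsto\theta$ of $K$ preserves $K^Q$. We conclude:
\begin{itemize}
\item[$(*)$] if $(n,k)\in S$ and $k\geqslant k_0$, then $P_{n,k}(\theta)$ is not in the $K^Q$-span of the other members of $(P_{l,i}(\theta))_S$.
\end{itemize}

Now $\omega^{-n'}=\prod_{i<r}(t-\theta^{q^i})^{n'}\cdot(\omega^{-n'})^{(r)}$, so \eqref{eq:rel} becomes
\begin{equation}\label{eq:relQ}
\sum_{l=1}^N\sum_{i=0}^{l'r}P_{l,i}(\theta)\,y_{l,\,l'r-i}^Q=0 .
\end{equation}
Let $V$ be the $K$-span of the $y_{l,j}$ with $l\leqslant N$ and $0\leqslant j\leqslant l'r-k_0-l'$. For $(n,k)$ as in $(*)$, choose a $K^Q$-linear map $K\to K^Q$ which is $1$ at $P_{n,k}(\theta)$ and $0$ at the other members of the family. By the remark in \S\ref{ss:prep} it extends to an $E^Q$-linear map $E\to E^Q$. Apply it to \eqref{eq:relQ} and take the $Q$-th root. This gives $y_{n,n'r-k}\in V$. Therefore
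$$y_{n,j}\in V\qquad\text{for all }0\leqslant j\leqslant n'r-k_0 .$$
By the $\pp n$-th power of \eqref{eq:rec}, each generator of $V$ now lies in the $K$-span $V_1$ of $\{y^q:y\in V\}$. Since $\dim V_1\leqslant\dim V<\infty$, we have $V=V_1$. So for $y\in V$ the powers $y,y^q,y^{q^2},\dots$ lie in $V$, and $y$ is algebraic. Finally, $n'r-k_0\geqslant n'$.
\end{proof}

\subsection{Arithmetic step}\label{ss:ari}
We bound the $y_j$ at all places, as in the Borel--Dwork rationality criterion \cite{D}.

\begin{prop}\label{prop:ari}
Let $\mu$ be a form and $m\in\N$. If $y_j=\mu(t^j\omega^{-m})$ is algebraic over $K$ for $0\leqslant j<m$, then $\mu$ is periodic.
\end{prop}

\begin{proof}
Put $K_1=K(y_0,\dots,y_{m-1})$. By \eqref{eq:rec} and induction, every $y_j$ is purely inseparable over $K_1$. It is also separable over $K$, as it lies in $K_\infty(\xi)$. So $K_1/K$ is finite separable and contains all $y_j$.

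At a place $v$ of $K_1$ with $|\theta|_v\leqslant1$, the recurrence gives
\begin{equation}\label{eq:fin}
|y_j|_v\leqslant\max(1,|y_0|_v,\dots,|y_{m-1}|_v)\qquad(j\geqslant0).
\end{equation}
Let $v$ lie over $\infty$, and embed the completion $E$ of $K_1$ at $v$ into $\C$ over $K_\infty$. We claim that
\begin{equation}\label{eq:inf}
\limsup_j|y_j|_v^{1/j}\leqslant1 .
\end{equation}
By \eqref{eq:rec} the $|y_j|_v$ grow at most exponentially. So $Y=\sum y_ju^j\in E[[u]]$ has radius of convergence $R>0$. Suppose that $R<1$, and let $D$ be the disc $|u|<R$. The recurrence says that there is a polynomial $P\in E[u]$ with
$$(1-\theta^{q^k}u)^m\,Y^{(k+1)}=u^mY^{(k)}+P^{(k)}\qquad(k\geqslant0).$$
Thus $\Delta_kY^{(k)}$ converges on $D$, where $\Delta_k=\prod_{i<k}(1-\theta^{q^i}u)^m$. The radius of convergence of $Y^{(1)}$ is $R^q<R$, so its meromorphic extension has a pole in $D$. The only possible pole is $u=x$. By the displayed equation, $x$ is then a pole of $Y^{(k)}$ for every $k\geqslant1$.

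Take $Q=q^k>m$ and write $\Delta_k=\sum_{s<Q}\theta^s\Delta_{k,s}$ with $\Delta_{k,s}\in E^Q[u]$. The coefficients of $Y^{(k)}$ lie in $E^Q$, and the coordinate maps $E\to E^Q$ are bounded. So each $\Delta_{k,s}Y^{(k)}$ converges on $D$, which forces $\Delta_{k,s}(x)=0$. The minimal polynomial of $x$ over $E^Q$ is $(u-x)^Q$. It divides every $\Delta_{k,s}$, and hence $\Delta_k$. But $\Delta_k$ has order $m<Q$ at $x$. This proves \eqref{eq:inf}.

By \eqref{eq:fin} and \eqref{eq:inf}, the elements $y_0,\dots,y_{l+m}$ lie in the Riemann--Roch space of an effective divisor of $K_1$ of degree $o(l)$. So they span an $\F_q$-space of dimension $o(l)$. For large $l$, the vectors $(y_j,\dots,y_{j+m-1})$ with $0\leqslant j\leqslant l$ are therefore dependent over $\F_q$. This means that there is a nonzero $a\in\F_q[t]$ with $\mu(at^j\omega^{-m})=0$ for $0\leqslant j<m$. By \eqref{eq:rec} for the form $h\mapsto\mu(ah)$, the same holds for all $j$. As $\omega^{-m}\C[t]$ is dense in $\TT$, the form $\mu$ vanishes on $a\TT$.
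\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Assume \eqref{eq:rel}. By Propositions \ref{prop:alg} and \ref{prop:ari}, all $\mu_n$ are periodic. By Proposition \ref{prop:per}, they are zero.
\end{proof}

\section{Analytic continuation and monodromy}\label{sec:mon}

We recall the difference equations in \S\ref{ss:eq} and build the covering in \S\ref{ss:cov}. We compute its group in depth one in \S\ref{ss:one} and in general in \S\ref{ss:all}.

All rigid spaces are over $\C$. We use the following standard facts, cf.\ \cite{BGR}. An analytic function on a connected smooth space which vanishes on a nonempty open subset is zero. An \'etale map is an isomorphism near each point. A nonempty finite \'etale covering of a connected space is surjective, and it is an isomorphism if it is injective on points.

\subsection{Carlitz multiple (star) polylogarithms}\label{ss:eq}
Fix $d\in\N$ and finite nonempty sets $I_1,\dots,I_d\subset\N$. A {\it word} is a symbol
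$$w=e_{i,n_i}e_{i+1,n_{i+1}}\cdots e_{j,n_j}\qquad(1\leqslant i\leqslant j\leqslant d,\ n_k\in I_k).$$
We put $\pp w=\pp{n_i,\dots,n_j}$, $\wt(w)=n_i+\dots+n_j$ and $\Li_w=\Li_{n_i,\dots,n_j}(z_i,\dots,z_j)$, and similarly $\Li^\star_w$. The product of two words is their concatenation if that is a word, and $0$ otherwise. For a commutative $\F_q$-algebra $R$ we obtain a group
$$U(R)=\Bigl\{1+\sum_wg_ww : g_w\in R\Bigr\}.$$
If each $I_k$ has one element, this is the upper unitriangular group with rows and columns $0,\dots,d$, and $e_{k,n_k}$ is the matrix unit in position $(k-1,k)$.

When $R$ is a ring of series in $t$, we call $g\in U(R)$ {\it adapted} if each $g_w$ is a series in $t^{\pp w}$. The adapted elements form a subgroup. Let $\G$ be the group of adapted elements of $U(\F_q[t])$.

Put $Z=\sum_k\sum_{n\in I_k}\Omega^nz_k\,e_{k,n}$. Let $\Phi=1+Z$ in the ordinary case and $\Phi=(1-Z)^{-1}$ in the star case. Both are adapted. We consider the equation
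\begin{equation}\label{eq:sys}
\LL=\Phi\,\LL^{(1)} .
\end{equation}
For $w=e_{i,n_i}w_1$, with $\LL_{w_1}=1$ if $w_1$ is empty, it says that $\LL_w-\LL_w^{(1)}$ equals $\Omega^{n_i}z_i\LL_{w_1}^{(1)}$, respectively $\Omega^{n_i}z_i\LL_{w_1}$. These are the systems of \cite[\S\S1.4, 1.5]{F}.

By a {\it branch} at $z\in\C^d$ we mean a solution $\LL\in U(\TT)$ at this point. Two branches at $z$ differ on the right by an element of $U(\F_q[t])$. Near $z=0$ the product $\LL=\Phi\Phi^{(1)}\Phi^{(2)}\cdots$ is a solution. Since $\Omega^{(i)}(\theta)=\Omega(\theta)/L_i$, it satisfies
\begin{equation}\label{eq:princ}
\tilde\pi^{\wt(w)}\LL_w(\theta)=\Li_w,\quad\text{respectively }\Li_w^\star .
\end{equation}

\subsection{Construction of the covering}\label{ss:cov}
For a reduced affinoid space $Y$, let $\OO(Y)\{t\}$ be the ring of series $\sum a_kt^k$ over $\OO(Y)$ with $\|a_k\|\rho^k\to0$ for all $\rho>0$. If $Y$ is connected, its twist-invariant subring is $\F_q[t]$. We write $f[y]\in\TT$ for the specialization of $f$ at $y\in Y$.

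Let $B_r\subset\A^d$ be the closed polydisc of radius $r\in|\C^\times|$. In this subsection $\Phi$ may be any element which lies in $U(\OO(B_r)\{t\})$ for all $r$ and has $\Phi[0]=1$.

\begin{lem}\label{lem:Xr}
There are a connected finite \'etale Galois covering $X_r\to B_r$, a point $o$ over $0$, and a solution $\LL\in U(\OO(X_r)\{t\})$ of \eqref{eq:sys} with $\LL[o]=1$, such that the Galois group is a subgroup $G_r$ of $U(\F_q[t])$ acting by $\LL[yg]=\LL[y]g$. If $\Phi$ is adapted, we may take $\LL$ adapted, and then $G_r\subset\G$.
\end{lem}

\begin{proof}
Consider an equation $b-b^{(1)}=\sum a_kt^k\in\OO(Y)\{t\}$, with $b=\sum b_kt^k$. Whenever $\|a_k\|<1$, put $b_k=\sum_{i\geqslant0}a_k^{q^i}$, so that $\|b_k\|\leqslant\|a_k\|$. For the finitely many other $k$, adjoin a root of $b_k-b_k^q=a_k$. This solves the equation on a finite \'etale covering of $Y$, with $b_k=0$ whenever $a_k=0$.

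By induction on the length of the words, \eqref{eq:sys} has a solution $\LL$ on a finite \'etale covering of $B_r$, and $\LL$ is adapted if $\Phi$ is. Pass to the Galois closure of a connected component and choose $o$. Since $\Phi[0]=1$, we have $\LL[o]\in U(\F_q[t])$. Replace $\LL$ by $\LL\cdot\LL[o]^{-1}$.

For an automorphism $\gamma$ of the covering, $\LL^{-1}\gamma^*\LL$ is twist-invariant, so it lies in $U(\F_q[t])$. This defines a homomorphism on the Galois group, and we divide the covering by its kernel.
\end{proof}

In particular, branches exist at every $z$ and are entire in $t$. Since $\F_q[t]\to A$, $t\mapsto\theta$, is injective, a point of $X_r$ is determined by $z$ and $\LL(\theta)$.

\begin{lem}\label{lem:max}
Let $T$ be a connected smooth affinoid space and $z:T\to B_r$ a morphism. Let $s:T_0\to X_r$ be a lift of $z$ on a nonempty connected open subset. Let $W$ be a set of words, and let $f_w\in\OO(T)$ $(w\in W)$ agree with $\LL_w(\theta)\circ s$ on $T_0$. Then over each $z(y)$, $y\in T$, there is a point of $X_r$ at which $\LL_w(\theta)=f_w(y)$ for all $w\in W$. If $W$ contains all words, $s$ extends to $T$.
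\end{lem}

\begin{proof}
Let $T_1$ be the connected component of $T\times_{B_r}X_r$ which contains the graph of $s$. It is smooth and finite \'etale over $T$, and the graph is open in it. So $T_1\to T$ is surjective, and $f_w=\LL_w(\theta)$ on all of $T_1$. If $W$ contains all words, then $T_1\to T$ is injective on points, hence an isomorphism.
\end{proof}

Two solutions on a small polydisc which equal $1$ at the origin coincide, because their quotient is twist-invariant. So for $r<r_1$, Lemma \ref{lem:max} identifies $X_r$ with the connected component of $o$ in $X_{r_1}|_{B_r}$, compatibly with $\LL$. We put
$$X=\bigcup_rX_r,\qquad G=\bigcup_rG_r .$$
Then $X$ is a connected smooth rigid space, and its fibre over $z$ is a coset $\LL G$ of branches. Its restriction to $B_r$ is the disjoint union of the finite \'etale coverings $X_rg$, $g\in G_r\backslash G$. This is what we mean by an {\it \'etale Galois covering} with group $G$. We call $G$ the {\it monodromy group} of \eqref{eq:sys}.

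\subsection{Monodromy of Carlitz polylogarithms}\label{ss:one}
Let $v$ be a vector of $s$ entire series in $t$. The equation
\begin{equation}\label{eq:add}
b-b^{(1)}=vz
\end{equation}
is a case of \S\ref{ss:cov} with $d=1$ and $s$ words. Denote its monodromy group by $\Gamma(v)\subset\F_q[t]^s$. An $\F_q$-linear map $\lambda:\F_q[t]^s\to\F_q$ is an $s$-tuple of forms, so $\lambda(v)$ is defined.

\begin{prop}\label{prop:add}
The group $\Gamma(v)$ is an $\F_q$-subspace, and $\lambda$ vanishes on it if and only if $\lambda(v)=0$. In particular, for $v=(\Omega^n)_{n\in I}$ with $I\subset\N$ finite,
$$\Gamma(v)=\bigoplus_{n\in I}\F_q[t^{\pp n}].$$
\end{prop}

\begin{proof}
Every $\F_p$-linear map $\F_q[t]^s\to\F_p$ equals $\Tr\circ\lambda$ for a unique $\lambda$, where $\Tr=\Tr_{\F_q/\F_p}$. Write $q=p^e$ and $c=\lambda(v)$. The function $\beta=\sum_{i<e}\lambda(b)^{p^i}$ on $X$ satisfies
$$\beta-\beta^p=cz,\qquad\beta(o)=0,\qquad\beta(y\gamma)=\beta(y)+\Tr\lambda(\gamma)\quad(\gamma\in\Gamma(v)).$$
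If $\Tr\circ\lambda$ vanishes on $\Gamma(v)$, then $\beta$ descends to an entire function of $z$. Its Taylor series is $\sum_i(cz)^{p^i}$, so $c=0$. Conversely, if $c=0$, then $\beta=0$ because $X$ is connected, and so $\Tr\circ\lambda$ vanishes on $\Gamma(v)$.

The $\lambda$ with $\lambda(v)=0$ form an $\F_q$-space, so $\Gamma(v)$ is their common kernel. This gives the first assertion. The second follows from Theorem \ref{thm:ind}.
\end{proof}

For example, the continuations of $\Li_n(z)$ differ exactly by the elements of $\tilde\pi^n\F_q[\theta^{\pp n}]$. The module used in \cite{F} is $\tilde\pi^nA$.

\subsection{Monodromy of Carlitz multiple (star) polylogarithms}\label{ss:all}
We return to the two choices of $\Phi$ in \S\ref{ss:eq}. Put $\ell_w=\tilde\pi^{\wt(w)}\LL_w(\theta)$. The Main Theorem is the case of the next result in which each $I_k$ has one element.

\begin{thm}\label{thm:main}
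The following statements hold, and they also hold in the star case with $\Li^\star_w$ in place of $\Li_w$.

{\rm(1).} The functions $\ell_w$ are analytic on the connected \'etale Galois covering $X$ of $\A^d$. Near $o$ they coincide with $\Li_w$.

{\rm(2).} Let $T$ be a connected smooth rigid space, $z:T\to\A^d$ a morphism, and $W$ a set of words. Let $f_w\in\OO(T)$ $(w\in W)$ agree with $\Li_w\circ z$ on a nonempty open set which maps to a sufficiently small polydisc around $0$. Then for each $y\in T$, the tuple $(f_w(y))_{w\in W}$ is a value of $(\ell_w)_{w\in W}$ at a point of $X$ over $z(y)$.

{\rm(3).} The monodromy group is $G=\G$.

{\rm(4).} Every branch at every point belongs to a local family of branches given by convergent power series in all of $z_1,\dots,z_d$. All branches lie in $X$ if $p$ divides no element of $I_1\cup\dots\cup I_d$. Otherwise they form infinitely many disjoint copies of $X$.
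\end{thm}

\begin{proof}
(1). This follows from \S\ref{ss:cov} and \eqref{eq:princ}.

(2). Join the given open set to $y$ by a finite chain of overlapping connected affinoid subdomains, and apply Lemma \ref{lem:max} to each in turn. A local section of the covering $T_1$ in its proof provides the lift $s$ for the next member of the chain.

(3). Lemma \ref{lem:Xr} gives $G\subset\G$. On the $k$-th coordinate axis we have $Z^2=0$. There, in both cases, $1+\sum_{n\in I_k}b_ne_{k,n}$ solves \eqref{eq:sys} whenever $b$ solves \eqref{eq:add} with $v=(\Omega^n)_{n\in I_k}$. By Lemma \ref{lem:max}, the covering attached to this $v$ maps into $X$. Comparing the fibres over $0$ and using Proposition \ref{prop:add}, we get
\begin{equation}\label{eq:gen}
1+hw\in G\qquad\text{for all }h\in\F_q[t^{\pp w}]
\end{equation}
for every word $w$ of length one.

Let $w=w_1w_2$ be a longer word. Since $w_1^2=w_2^2=w_2w_1=0$, the commutator of $1+h_1w_1$ and $1+h_2w_2$ is $1+h_1h_2w$. Also $\pp w$ equals $\pp{w_1}$ or $\pp{w_2}$. Taking $(h_1,h_2)=(h,1)$ or $(1,h)$, we obtain \eqref{eq:gen} for all words by induction. These elements generate $\G$, as one sees by clearing the coefficients in order of increasing length.

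(4). The set of all branches is the disjoint union of the $Xg$ with $g\in\G\backslash U(\F_q[t])$, and $X\to\A^d$ has a section near each point. If $p$ divides no index, then $\G=U(\F_q[t])$. If $p$ divides $n\in I_k$, the coefficient of $e_{k,n}$ is a homomorphism onto $\F_q[t]$. It maps $\G$ to a subgroup of infinite index.
\end{proof}

\section{Applications}\label{sec:app}

We compare Theorem \ref{thm:main} with the monodromy modules in \S\ref{ss:mod}. We fix all variables but the last in \S\ref{ss:last}, and we treat algebraic independence in \S\ref{ss:indep}. Everything applies to both the ordinary and the star case.

\subsection{Monodromy modules}\label{ss:mod}
Here and in \S\ref{ss:last} let $I_k=\{n_k\}$ and $n=n_1+\dots+n_d$. A superscript $-$ denotes the objects attached to $(n_1,\dots,n_{d-1})$. Write a branch as
\begin{equation}\label{eq:block}
\LL=\begin{pmatrix}\LL^-&\LL^-b\\0&1\end{pmatrix}.
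\end{equation}
Up to the order of the coordinates, the vector $\vec\Li$ and the monodromy module of \cite{F} are
$$\vec\Li=\tilde\pi^n\LL^-(\theta)\,b(\theta),\qquad M=\tilde\pi^n\LL^-(\theta)A^d .$$
For $\LL^-$ in $X^-$, put
$$P=\bigoplus_{k=0}^{d-1}\F_q\bigl[t^{\pp{n_{k+1},\dots,n_d}}\bigr],\qquad M_0=\tilde\pi^n\LL^-(\theta)P(\theta)\subset M .$$
As $\G^-P=P$, the group $M_0$ depends only on $z^-=(z_1,\dots,z_{d-1})$.

\begin{cor}
At every $z\in\C^d$, the values of all analytic continuations of $\vec\Li$ in $d$ variables form one coset of $M_0$. If $p\nmid n_d$, then $M_0=M$. If $p\mid n_d$, then $M_0$ has infinite index in $M$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, these values are read off from the last columns of $\LL g$ with $g\in\G$, where $\LL$ is a point of $X$ over $z$. Here $\LL$ is adapted, and so is $\LL^-$. An adapted branch differs from a point of $X^-$ by an element of $\G^-$, so $\LL^-$ lies in $X^-$. The first $d$ entries of the last column of $g$ run through $P$. Finally, $P=\F_q[t]^d$ if $p\nmid n_d$, and otherwise its last summand has infinite index.
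\end{proof}

\subsection{Monodromy in the last variable}\label{ss:last}
Let $d\geqslant2$. Fix $z^-$ and a branch $\LL^-$, and let $c$ be the last column of $(\LL^-)^{-1}$. Substituting \eqref{eq:block} into \eqref{eq:sys} gives $b-b^{(1)}=vz_d$, where
$$v=\Omega^{n_d}c\quad\text{(ordinary case)},\qquad v=\Omega^{n_d}c^{(1)}\quad\text{(star case)}.$$
Hence the monodromy of $\vec\Li$ as a function of $z_d$ alone is
$$M^{\rm an}=\tilde\pi^n\LL^-(\theta)\,\Gamma(v)(\theta),$$
and Proposition \ref{prop:add} describes $\Gamma(v)$. Replacing $\LL^-$ by $\LL^-g$ replaces $v$ by $g^{-1}v$ and $\Gamma(v)$ by $g^{-1}\Gamma(v)$. So $M^{\rm an}$ depends only on $z^-$.

\begin{thm}\label{thm:last}
{\rm(1).} The group $M^{\rm an}$ generates an $A$-submodule of finite index in $M$ if and only if $z_1\cdots z_{d-1}\neq0$.

{\rm(2).} We always have $M^{\rm an}\subset M_0$. Equality holds for all $z^-$ outside a meagre subset of $\C^{d-1}$.
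\end{thm}

\begin{proof}
(1). Let $h\in\F_q[t]^d$ be a row vector. It annihilates $\Gamma(v)$ if and only if $\mu(hv)=0$ for every form $\mu$, that is, if and only if $hc=0$. Put $(\eta_0,\dots,\eta_{d-1})=h(\LL^-)^{-1}$, so that $hc=\eta_{d-1}$. By \eqref{eq:sys}, the difference $\eta_k^{(1)}-\eta_k$ equals $\Omega^{n_k}z_k\eta_{k-1}$, respectively $\Omega^{n_k}z_k\eta_{k-1}^{(1)}$.

If no $z_k$ is zero, then $\eta_{d-1}=0$ forces all $\eta_k=0$, and so $h=0$. Thus $\Gamma(v)$ spans a module of rank $d$. If some $z_k$ is zero, we may choose $\LL^-$ block diagonal. Then $c_0=0$, and the rank is smaller.

(2). Take $\LL^-$ in $X^-$. It is adapted, so $v_k$ is a series in $t^{\pp{n_{k+1},\dots,n_d}}$. Hence $\lambda(v)$ depends only on $\lambda|_P$, and $\Gamma(v)\subset P$. Equality holds if and only if $f_\lambda:=\lambda(v)$ is nonzero for every nonzero $\lambda$ in the dual space $P^\vee$.

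Each $f_\lambda$ is an analytic function on $X^-$. Suppose that it vanishes identically. Let $\mathbf e$ be the last unit vector. At the point $g\in\G^-$ over $0$ we have $v=\Omega^{n_d}g^{-1}\mathbf e$. By Theorem \ref{thm:ind}, $\lambda$ vanishes at $hg^{-1}\mathbf e$ for all $h\in\F_q[t^{\pp{n_d}}]$ and $g\in\G^-$. These vectors span $P$, so $\lambda=0$. Since $X^-$ is connected, for $\lambda\neq0$ the function $f_\lambda$ is therefore nonzero on every open subset.

Cover $\C^{d-1}$ by countably many closed polydiscs over which $X^-$ has a section, and work on one of them. The map $\lambda\mapsto f_\lambda$ is continuous from the profinite space $P^\vee$ to the Tate algebra of this polydisc. The set $P^\vee\setminus\{0\}$ is a countable union of compact sets $\Lambda$. For each $\Lambda$, the union of the zero sets of the $f_\lambda$, $\lambda\in\Lambda$, is closed. It remains to show that it contains no polydisc $D$.

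By compactness there are $\lambda_1,\dots,\lambda_s\in\Lambda$ such that every $\lambda\in\Lambda$ satisfies $\|f_\lambda-f_{\lambda_i}\|_D<\|f_{\lambda_i}\|_D$ for some $i$. The norm $\|\cdot\|_D$ is multiplicative and is attained. At a point where $\prod_if_{\lambda_i}$ attains its norm, each factor does so too. No $f_\lambda$ with $\lambda\in\Lambda$ vanishes at that point.
\end{proof}

\begin{rem}
The exceptional set in (2) can contain points with nonzero coordinates. Take the ordinary case with $d=2$, $p\nmid n_2$ and $z_1=\theta^{-q}\Omega(0)^{-n_1}$. Put $s=\sum_{i\geqslant1}\theta^{-q^i}$. For a suitable branch we have $c=(-\beta,1)^{\mathtt T}$ with $\beta(0)=s$. Moreover $\Omega^{n_2}=\Omega(0)^{n_2}(1-n_2st+\cdots)$. So $\lambda(h_0,h_1)=n_2h_0(0)-\frac{dh_1}{dt}(0)$ kills $v$, and $M^{\rm an}\neq M_0=M$. For $q=2$ this applies to $\Li_{1,1}(1,z)$. We do not have an explicit list of all exceptional points.
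\end{rem}

\subsection{Algebraic independence}\label{ss:indep}

\begin{cor}
The series $\Li_{n_i,\dots,n_j}(z_i,\dots,z_j)$, for all $1\leqslant i\leqslant j\leqslant d$ and all $n_i,\dots,n_j\in\N$, are algebraically independent over the ring of entire functions on $\A^d$. So are their star versions.
\end{cor}

\begin{proof}
A relation $R(z,(\Li_w)_w)=0$ involves only the words of some finite sets $I_1,\dots,I_d$. Since $X$ is connected, $R(z,(\ell_w)_w)=0$ on $X$. Fix $z$. The values of $\LL(\theta)$ over $z$ form a coset of $\G(\theta)$. In the coordinates $g_w$, the set $\G(\theta)$ is a product of infinite sets, so it and its cosets are Zariski dense in $U(\C)$. Hence $R(z,\cdot)=0$ for every $z$.
\end{proof}

\end{document}
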